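\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[The free HV property and its converse]{The free HV property for all parameters, and its converse without moment assumptions}
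\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the HV property of the free-Kummer and free Poisson distributions for all positive parameters. We also show that no other pair of positive, non-degenerate, possibly unbounded free variables has this property. In the converse, freeness can be weakened to constant regression of two real resolvents, of one non-real resolvent, or of any of seven pairs of powers, four of which are new.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $Y$ be independent, with densities on $(0,\infty)$ proportional to $x^{a-1}(1+x)^{-b}e^{-cx}$ (a Kummer law) and $y^{b-1}e^{-cy}$ (a Gamma law). Hamza and Vallois \cite{HV} found that
$$U=\frac{Y}{1+X},\qquad V=X(1+U)$$
are again independent. This is called the HV property. Piliszek and Weso{\l}owski \cite{PW} showed that constancy of two regressions of $V$ on $U$ already determines both laws. The property extends to a two-parameter family of maps \cite{KW}, and to Kummer and Wishart matrices \cite{KP}.

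For positive non-commutative random variables the transformation becomes
\begin{equation}\label{UV}
\bU=(\bI+\bX)^{-\frac12}\bY(\bI+\bX)^{-\frac12},\qquad \bV=(\bI+\bU)^{\frac12}\bX(\bI+\bU)^{\frac12}.
\end{equation}
The relevant laws are the free-Kummer distribution $\cK(\alpha,\beta,\gamma)$ and the free Poisson distribution $\nu(\beta,1/\gamma)$. Piliszek obtained the following result from the matrix version.

\begin{theorem}[\cite{P}]\label{ThP}
Let $\alpha,\beta>1$ and $\gamma>0$. If $\bX\sim\cK(\alpha,\beta,\gamma)$ and $\bY\sim\nu(\beta,1/\gamma)$ are free, then $\bU$ and $\bV$ are free.
\end{theorem}

The statement in \cite{P} allows $\alpha,\beta>0$, but \'Swieca \cite{S} pointed out that the argument needs $\alpha,\beta>1$. He defined $\cK(\alpha,\beta,\gamma)$ for $\alpha\le1$ and proved the following converse, extending the case $(1,-1)$ treated in \cite{P}. We say that a function of $\bV$ has \emph{constant regression} if it is integrable and its conditional expectation given $\bU$ is a scalar.

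\begin{theorem}[\cite{S}]\label{ThS}
Let $\bX,\bY$ be free, positive, non-degenerate and bounded, with $\bX$ invertible if a negative power occurs below. Suppose that $\bV^k$ and $\bV^l$ have constant regression, where $(k,l)$ is $(1,-1)$, $(1,2)$ or $(-1,-2)$. Then $\bX\sim\cK(\alpha,\beta,\gamma)$ and $\bY\sim\nu(\beta,1/\gamma)$ for some $\alpha,\beta,\gamma>0$.
\end{theorem}

The parameter ranges in these two theorems differ, and it was suggested in \cite{S} that Theorem \ref{ThP} holds in the larger one. Our first result confirms this.

\begin{theorem}\label{ThHV}
Let $\alpha,\beta,\gamma>0$. If $\bX\sim\cK(\alpha,\beta,\gamma)$ and $\bY\sim\nu(\beta,1/\gamma)$ are free, then $\bU$ and $\bV$ are free, $\bU\sim\cK(\beta,\alpha,\gamma)$ and $\bV\sim\nu(\alpha,1/\gamma)$.
\end{theorem}

Our main theorem turns Theorem \ref{ThS} into an equivalence, removes boundedness and invertibility, and enlarges the list of regression conditions.

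\begin{theorem}\label{ThMain}
Let $\bX,\bY$ be free, positive and non-degenerate operators affiliated with a tracial $W^*$-probability space. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\bX\sim\cK(\alpha,\beta,\gamma)$ and $\bY\sim\nu(\beta,1/\gamma)$ for some $\alpha,\beta,\gamma>0$.
\item[(b)] $\bU$ and $\bV$ are free.
\item[(c)] $(t-\bV)^{-1}$ has constant regression for two different values $t<0$.
\item[(d)] $(t-\bV)^{-1}$ has constant regression for one value $t\in\C\setminus\R$.
\end{enumerate}
Moreover, if $(k,l)$ is one of
$$(1,-1),\ (1,2),\ (-1,-2),\ (1,3),\ (-1,2),\ (1,-2),\ (-1,-3),$$
then $\bV^k$ and $\bV^l$ have constant regression if and only if they are integrable and {\rm(a)} holds.
\end{theorem}

Conditions (b)--(d) involve no moments at all. Constant regression of $\bV$ alone is not enough (Remark \ref{example}). One would like the last assertion for all distinct non-zero integers $k,l$. We have neither proved nor disproved this; the first cases left open are $(2,-2)$, $(2,3)$ and $(-2,-3)$.

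The main tool is a closed formula for the trace of a resolvent of $\bU$ times a resolvent of $\bV$ (Theorem \ref{ThTwo}). Its closest predecessor is \cite[Theorem 4.1]{S}, which treats two resolvents of $\bU$ by Boolean cumulants. Both refine Biane's subordination \cite{B}; see also \cite{LS}. Our derivation uses Haagerup's factorization of the resolvent \cite{H}. The four new pairs of powers also need a count of the zeros of an analytic function, which comes from the Denjoy--Wolff theorem (used for subordination in \cite{BB}). Theorem \ref{ThHV} is proved without random matrices, by changing variables in the Schwinger--Dyson equations.

Section 2 fixes notation, and Section 3 collects what we need about the two distributions. Section 4 contains the two-resolvent formula and Section 5 the characterizations. Theorems \ref{ThHV} and \ref{ThMain} are completed in Section 6.

\section{Background and notation}

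\subsection{Unbounded variables and conditional expectations}
Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state $\varphi$. The operators affiliated with $\mathcal A$ form a topological $*$-algebra under convergence in measure \cite{N}, so \eqref{UV} defines positive operators. For continuous $f:\R\to\C$, the map $\bA\mapsto f(\bA)$ on self-adjoint operators is continuous in measure \cite{T}. Self-adjoint operators are free if the von Neumann algebras they generate are free. We write $\mu_\bX$ for the distribution of $\bX$, and we use fractions for commuting operators.

Left and right multiplications on $L^2(\mathcal A,\varphi)$ commute. Hence there is a probability measure $\pi$ on $[0,\infty)^2$ with $\varphi(f_1(\bU)f_2(\bV))=\int f_1\otimes f_2\,d\pi$ for bounded Borel $f_1,f_2$; this is the overlap measure of \cite{FNS}. We read all such traces as integrals against $\pi$, so monotone and dominated convergence apply. If $f_2(\bV)$ has constant regression, the integral factorizes for every bounded $f_1$.

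We also use a direct consequence of the freeness of $\bX$ and $\bY$:
\begin{enumerate}
\item[(F)] An alternating product of centered functions of $\bX$ and of $\bY$, containing at least one function of $\bY$, has conditional expectation $0$ given $\bX$.
\end{enumerate}

\subsection{Analytic tools}
Put $\Omega=\C\setminus[0,\infty)$. Let $\mu\ne\delta_0$ be a probability measure on $[0,\infty)$, with Cauchy transform $G_\mu(x)=\int(x-s)^{-1}\mu(ds)$. For $x\in\Omega$ set $F_\mu=1/G_\mu$ and
$$\Lambda_\mu(x)=-(1+x)G_\mu(x)=-1+\int\frac{1+s}{s-x}\,\mu(ds),\qquad H_\mu(x)=xG_\mu(x)-1=\int\frac{s\,\mu(ds)}{x-s}.$$
Both $\Lambda_\mu$ and $H_\mu$ are non-real off the real axis, and on $(-\infty,0)$ we have $\Lambda_\mu'>0>H_\mu'$. Therefore:
\begin{equation}\label{once}
\text{$\Lambda_\mu$ and $H_\mu$ take each real value at most once in $\Omega$, counting multiplicity.}
\end{equation}
Neither $G_\mu$ nor $H_\mu$ vanishes in $\Omega$.

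Suppose that $p=\int s\,d\mu$ and $q=\int s^{-1}d\mu$ are finite. The function $F_\mu(x)-x$ has non-negative imaginary part on $\C^+$, and it tends to $-p$ at $-\infty$ and to $-1/q$ at $0^-$. So it equals $-p+\int s(s-x)^{-1}\sigma(ds)$ for a positive measure $\sigma$ on $(0,\infty)$ of mass $p-1/q$. For $\kappa\ge0$ it follows that
\begin{equation}\label{T}
T_{\mu,\kappa}(x):=(x+\kappa)\Big(\frac{F_\mu(x)}{x}-1\Big)+\frac{\kappa}{qx}=-p+\int\frac{s+\kappa}{s-x}\,\sigma(ds).
\end{equation}
In particular $T_{\mu,\kappa}(0^-)\ge-1/q$.

Finally let $\bY\ne0$ be positive. The map $y\mapsto m=\varphi(\bY(y-\bY)^{-1})$ is a decreasing bijection from $(-\infty,0)$ onto $I=(\mu_\bY(\{0\})-1,0)$. With $y=y(m)$ its inverse, put
$$r_\bY(m)=\frac{m}{G_\bY(y)}=y-\frac1{G_\bY(y)},\qquad m\in I.$$
This is the reciprocal of the $S$-transform. It is positive, real-analytic and non-decreasing, and strictly increasing if $\bY$ is non-degenerate. It determines $\mu_\bY$, and $r_\bY(0^-)=\varphi(\bY)\in(0,\infty]$.

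\section{The free Poisson and free-Kummer distributions}

For $\beta,\gamma>0$ we have $\bY\sim\nu(\beta,1/\gamma)$ if and only if $r_\bY(m)=(m+\beta)/\gamma$. The Cauchy transform of this law satisfies $zG^2-(\gamma z-\beta+1)G+\gamma=0$.

For $\alpha,\beta,\gamma>0$, the law $\cK(\alpha,\beta,\gamma)$ is constructed in \cite{P} for $\alpha>1$ and in \cite[Section 3]{S} in general. We use only that it is a compactly supported probability measure on $[0,\infty)$ whose Cauchy transform satisfies, for some $\delta\in\R$,
\begin{equation}\label{Kummer}
z(z+1)G^2-\big(\gamma z(z+1)-(\alpha-1)(z+1)+\beta z\big)G+\gamma z+\delta=0.
\end{equation}
The law $\nu(\alpha,1/\gamma)$ satisfies the same equation with $\beta=0$.

\begin{lemma}\label{unique}
Let $\beta,\gamma>0$ and $\alpha,\delta\in\R$. If $\mu\neq\delta_0$ is a probability measure on $[0,\infty)$ and $G_\mu$ satisfies \eqref{Kummer}, then $\alpha>0$ and $\mu=\cK(\alpha,\beta,\gamma)$.
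\end{lemma}

\begin{proof}
Setting $z=-1$ gives $\delta-\gamma=\beta\int(1+s)^{-1}d\mu$. Letting $z\to-\infty$ then gives
$$\alpha=\gamma\int s\,d\mu+\beta\int\frac{s}{1+s}\,d\mu>0.$$
The rest is the argument of \cite[Section 5.2]{S}, which does not need compact support. Let $G_1$ be the Cauchy transform of $\cK(\alpha,\beta,\gamma)$. Subtracting the two equations shows that $(G_\mu-G_1)f$ is constant, where
$$f(z)=z(z+1)(G_\mu+G_1-\gamma)+(\alpha-1)(z+1)-\beta z.$$
Since $f(-1)=\beta>0$ and $f(-\infty)=-\infty$, the function $f$ has a zero in $\Omega$. The constant is therefore $0$, and $G_\mu=G_1$.
\end{proof}

The next lemma is a version of Voiculescu's conjugate variable relations \cite{V} that allows an atom at $0$. Let $\bX,\bY$ be bounded and positive, and put $\bR=(\bI+\bX)^{-1}$. Let $\mathcal F$ be the algebraic free product of $\C[s,(1+s)^{-1}]$ and $\C[s]$. We write its elements as formal expressions in $\bX,\bR,\bY$ and evaluate them in $\mathcal A$ when $\varphi$ is applied. The derivations $\partial_\bX,\partial_\bY:\mathcal F\to\mathcal F\otimes\mathcal F$ are given by $\partial_\bX\bX=\partial_\bY\bY=\bI\otimes\bI$ and $\partial_\bX\bY=\partial_\bY\bX=0$.

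\begin{lemma}\label{SD}
Let $\bX,\bY$ be free and $\bQ\in\mathcal F$. If $G_\bX$ satisfies \eqref{Kummer}, then
\begin{equation}\label{SDX}
\gamma\varphi(\bX\bQ)+\beta\varphi(\bX\bR\bQ)=\alpha\varphi(\bQ)+(\varphi\otimes\varphi)\big((\bX\otimes\bI)\,\partial_\bX\bQ\big).
\end{equation}
If $\bY\sim\nu(\beta,1/\gamma)$, then
\begin{equation}\label{SDY}
\gamma\varphi(\bQ\bY)=\beta\varphi(\bQ)+(\varphi\otimes\varphi)\big((\partial_\bY\bQ)(\bI\otimes\bY)\big).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{SDX} says that
$$(\varphi\otimes\varphi)\partial_\bX(\bX\bQ)=\varphi\big((\gamma\bX+\beta\bX\bR-\alpha+1)\bQ\big).$$
For $\bQ=f(\bX)$, multiply \eqref{Kummer} by $f(z)/(z+1)$ and integrate over a contour that surrounds the support of $\mu_\bX$ but not $-1$.

Together with these elements, $\mathcal F$ is spanned by the words
$$f_0(\bX)g_1(\bY)f_1(\bX)\cdots g_j(\bY)f_j(\bX),\qquad j\ge1,$$
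in which all factors except possibly $f_0(\bX)$ and $f_j(\bX)$ are centered. Such words have trace $0$. If $\bQ$ is one of them, so are $\bX\bQ$ and $\bX\bR\bQ$, and so is at least one leg of each term of $\partial_\bX(\bX\bQ)$. Hence both sides vanish.

The proof of \eqref{SDY} is the same, with the roles of $\bX$ and $\bY$ exchanged.
\end{proof}

\section{The main technical result}

In Sections 4 and 5, $\bX$ and $\bY$ are free, positive and non-zero, and $\mu=\mu_\bX$, $G=G_\mu$, $H=H_\mu$. For $u,t<0$ put
\begin{align*}
M&=\varphi\big(\bU(u-\bU)^{-1}\big),& g&=\varphi\big((t-\bV)^{-1}\big),\\
N&=\varphi\big(\bU(\bI+\bU)^{-1}\bV(t-\bV)^{-1}\big),& L&=\varphi\big(\bU(u-\bU)^{-1}(t-\bV)^{-1}\big).
\end{align*}
Let $M_*$ be the value of $M$ at $u=-1$. The supports of $\bU$ and $\bY$ have the same trace, so $M$ runs over $I$.

We also have $M_*\le N<0$. Indeed, $N=0$ would give $\bU\bV=0$, hence $\bY(\bI+\bX)^{-1/2}\bX=0$, and non-zero free variables cannot have orthogonal supports. So we may define
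$$r=r_\bY(M),\qquad x=\frac ru-1,\qquad w=(1+u)x,\qquad \rho=r_\bY(N).$$
The quantities $M,r,x,w$ depend only on $u$, and $g,N,\rho$ only on $t$.

\begin{theorem}\label{ThTwo}
Let $D(s)=(t-s)(1+s)-\rho s$. For all $u,t<0$,
\begin{gather}
M=\Lambda_\mu(x),\qquad g=\varphi\Big(\frac{\bI+\bX}{D(\bX)}\Big),\qquad N=\varphi\Big(\frac{\rho\bX}{D(\bX)}\Big),\label{one}\\
L\,\Delta=(M-N)\big(M-N+(1+x+\rho)g\big),\label{two}
\end{gather}
where $\Delta=(t-w)(M-N)-tg(r-\rho)$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Assume that $\bX,\bX^{-1},\bY$ are bounded and that $|u|,|t|$ are large. Put
$$\bT_1=u(\bI+\bX),\qquad \bT_2=(t-\bX)(\bI+\bX)\bX^{-1},\qquad \bG_i=(\bT_i-\bY)^{-1}.$$
By the intermediate value theorem there are $m_i\in I$ such that $r_i=r_\bY(m_i)$ satisfies $\varphi(r_i(\bT_i-r_i)^{-1})=m_i$. They tend to $0$ as $u,t\to-\infty$. Let $y_i=y(m_i)$ and $\lambda_i=m_i/r_i$, and define centered variables $\bA_i,\bB_i$ by
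$$(\bT_i-r_i)^{-1}=\lambda_i(\bI+\bA_i),\qquad (y_i-\bY)^{-1}=\lambda_i(\bI+\bB_i).$$
Then $\|\bA_i\|$ stays bounded and $\|\bB_i\|\to0$. Since $y_i-r_i=1/\lambda_i$, we have $\lambda_i(\bT_i-\bY)=(\bI+\bA_i)^{-1}+(\bI+\bB_i)^{-1}-\bI$. Hence
$$\bG_i=(\bT_i-r_i)^{-1}(\bI-\bB_i\bA_i)^{-1}(\bI+\bB_i)=(\bI+\bB_i)(\bI-\bA_i\bB_i)^{-1}(\bT_i-r_i)^{-1}.$$
Expanding in a Neumann series and using (F), we get $\varphi(\bG_i\mid\bX)=(\bT_i-r_i)^{-1}$. In particular $\varphi(\bG_i\bY)=\varphi(\bG_i\bT_i)-1=m_i$.

Next, for every bounded function $\bC$ of $\bY$, the conditional expectation of $(\bB_1\bA_1)^i\bC(\bA_2\bB_2)^j$ given $\bX$ is a scalar. If $ij=0$ this follows from (F) after centering $\bC$. Otherwise, centering $\bC$ and then $\bA_1\bA_2$ replaces the word by
$$\varphi(\bC)\varphi(\bA_1\bA_2)\,(\bB_1\bA_1)^{i-1}\bB_1\bB_2(\bA_2\bB_2)^{j-1},$$
and we use induction. Taking $\bC=(\bI+\bB_1)\bY(\bI+\bB_2)$, we conclude that for some scalar $\lambda$
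\begin{equation}\label{prop}
\varphi(\bG_1\bY\bG_2\mid\bX)=\lambda(\bT_1-r_1)^{-1}(\bT_2-r_2)^{-1}.
\end{equation}

\emph{Step 2.} Conjugation by $(\bI+\bX)^{-1/2}(\bI+\bU)^{-1/2}$ takes $\bU$ to $\bU'=(\bI+\bX)^{-1}\bY$ and $\bV$ to $\bV'=\bX(\bI+\bU')$. We have
$$(u-\bU')^{-1}\bU'=\bG_1\bY,\qquad (t-\bV')^{-1}=\bG_2(\bI+\bX)\bX^{-1},\qquad (t-\bV')^{-1}\bX\bU'=\bG_2\bY.$$
Thus $M=m_1$ and $N=m_2$. It follows that $\bT_1-r_1=u(\bX-x)$ and $\bT_2-r_2=D(\bX)\bX^{-1}$, which gives \eqref{one}.

Put $J=\varphi\big(\frac{\bI+\bX}{(\bX-x)D(\bX)}\big)$. By \eqref{prop},
$$L=\varphi\big(\bG_1\bY\bG_2(\bI+\bX)\bX^{-1}\big)=\tfrac\lambda u\,J.$$
Since $\bT_2-\bT_1=(\bI+\bX)\bX^{-1}\big(t-w-(1+u)(\bX-x)\big)$, the resolvent identity and \eqref{prop} give
$$M-N=\varphi\big(\bG_1\bY\bG_2(\bT_2-\bT_1)\big)=\tfrac\lambda u\big((t-w)J-(1+u)g\big).$$
Therefore
\begin{equation}\label{pre}
L\big((t-w)J-(1+u)g\big)=(M-N)J.
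\end{equation}
From $D(x)=D(s)+(s-x)(s-t+1+x+\rho)$ and \eqref{one} we obtain
$$D(x)J=M-N+(1+x+\rho)g.$$
Also $(t-w)(1+x+\rho)-(1+u)D(x)=t(\rho-r)$. Multiplying \eqref{pre} by $D(x)$ now yields \eqref{two}.

\emph{Step 3.} All terms are real-analytic in $u,t<0$, so the restriction on $|u|,|t|$ can be dropped. For general $\bX,\bY$, apply the result to $\bX_j=\min(\max(\bX,1/j),j)$ and $\bY_j=\min(\bY,j)$. The corresponding $\bU_j,\bV_j$ converge in measure to $\bU,\bV$, so $M,g,N,L$ converge. The inverse functions $y(m)$, and hence $r_{\bY_j}$, converge locally uniformly on $I$. The identities therefore pass to the limit.
\end{proof}

Put $n=\varphi(\bU)\in(0,\infty]$ and
$$Z=1+x+Mw,\qquad P=1+x+xM=-(1+x)H(x).$$
Since $r=u(1+x)$,
\begin{equation}\label{Zr}
Z+r=(1+u)P=-(1+x+r)H(x),\qquad Z=(1+x)(1-xG(x))-xG(x)\,r.
\end{equation}
By \eqref{one}, $x$ runs over an interval with right endpoint $-1$. As $u\to-\infty$ we have $M\to0$, $x\to-1$ and $uM\to n$, so $Z\to-n$.

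\begin{corollary}\label{CorE}
We have $\varphi(\bU(t-\bV)^{-1})=\rho g-N$; in particular this trace is finite and $\rho$ extends analytically to $t\in\Omega$. Put $E=L-Mg$, $B=\rho-N/g$ and $C=t-1/g$. Then for $u<0$ and $t\in\Omega$,
\begin{equation}\label{key}
\frac Eg\,\Delta=(M-N)(Z+B-CM)+tg\,M(r-\rho).
\end{equation}
\end{corollary}

\begin{proof}
Fix $t<0$ and let $u\to-\infty$ in \eqref{two}. Then $\Delta/u\to-N$, and the right-hand side tends to $-N(\rho g-N)$. By monotone convergence $uL\to\varphi(\bU(t-\bV)^{-1})$, which proves the first claim. Formula \eqref{key} is a rearrangement of \eqref{two}, and it extends to $t\in\Omega$ by analyticity.
\end{proof}

\section{The characterization theorems}

From now on $\bY$ is non-degenerate. Whenever the relevant moments are finite, we write
\begin{gather*}
a=\varphi(\bV),\quad a_2=\varphi(\bV^2),\quad c=\varphi(\bV^{-1}),\quad d=\varphi(\bV^{-2}),\quad p=\varphi(\bX),\quad q=\varphi(\bX^{-1}),\\
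N_j=\varphi\big(\bU(\bI+\bU)^{-1}\bV^j\big),\qquad \cE_j=\varphi\big(\bU(u-\bU)^{-1}(\bV^j-\varphi(\bV^j))\big).
\end{gather*}
Constant regression of $\bV^j$ implies $\cE_j=0$ for all $u<0$. Put also $\rho_0=\varphi(\bY)$, $\rho_*=r_\bY(M_*)$ and $h=1+\rho_*$. At $u=-1$ we have $w=0$, $x=-h$ and $r=\rho_*$.

The symbols $\ell$ and $Q$ denote polynomials in $M$ with constant real coefficients, of degree at most $1$ and $2$ respectively. They may change from one occurrence to the next.

\subsection{Functional equations implied by regression conditions}

\begin{lemma}\label{first}
If $a<\infty$, respectively $c<\infty$, then
\begin{equation}\label{E1}
\cE_1=Z+r-N_1-aM,\qquad\text{respectively}\qquad w\cE_{-1}=M-M_*-c(Z+\rho_*).
\end{equation}
If $\bV$ has constant regression, then with $K=a(M-M_*)=aM+N_1$,
\begin{equation}\label{R1}
Z+r=K,\qquad r=-K/H(x)-1-x.
\end{equation}
If $\bV^{-1}$ has constant regression, then $n=\rho_*+M_*/c$ and
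\begin{equation}\label{Rm1}
Z=M/c-n,\qquad r=\frac{1+x-Z}{xG(x)}-1-x.
\end{equation}
In either of the last two cases, $r$ extends to an analytic function of $x\in\Omega$, $r_\bY$ extends analytically to a neighbourhood of $0$, and $\rho_0,n<\infty$.
\end{lemma}

\begin{proof}
Let $a<\infty$ and $t\to-\infty$. Then $tE/g\to\cE_1$, $N/g\to N_1$ and $C\to a$. By Corollary \ref{CorE}, $\rho/t\to0$, so $\Delta/t\to M$. The total coefficient of $\rho$ on the right of \eqref{key} is $M-N-tgM=O(1/t)$. The first identity follows.

Let $c<\infty$ and $t\to0^-$. Then $E/g\to\cE_{-1}/c$, $N\to M_*$, $tg\to0$, $B\to\rho_*+M_*/c$ and $C\to1/c$. This gives the second identity for $u\neq-1$, and hence for all $u$.

Formulas \eqref{R1} and \eqref{Rm1} follow from \eqref{E1}, \eqref{Zr} and $Z\to-n$. With $M=\Lambda_\mu(x)$, the expressions for $r$ are analytic in $\Omega$. The last assertions follow because $\Lambda_\mu(-1)=0$ and $\Lambda_\mu'(-1)>0$.
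\end{proof}

In these two cases we regard $M,r,Z,P$ as functions of $x\in\Omega$. By \eqref{once}, the only zeros of $M$ and $M-M_*$ are simple ones, at $-1$ and $-h$ respectively. Thus
$$\vartheta=\frac{r-\rho_*}{M-M_*}$$
is analytic in $\Omega$. Identities between such functions extend from an interval to $\Omega$, and we use this without comment. If also $a<\infty$, then letting $t\to-\infty$ in \eqref{one} and in Corollary \ref{CorE} gives
\begin{equation}\label{means}
a=p+N_1,\qquad N_1=\rho_0\,\varphi\Big(\frac{\bX}{\bI+\bX}\Big),\qquad n=\rho_0-N_1.
\end{equation}

\begin{lemma}\label{higher}
Suppose that $\bV$ or $\bV^{-1}$ has constant regression, and put $\Gamma=aM+Z+r-1-x-n$. Each identity below holds if the power of $\bV$ on its left-hand side is integrable:
\begin{align}
M\cE_2&=\Gamma\cE_1+aMr-N_1Z+Q,\label{E2}\\
M\cE_3&=\Gamma\cE_2+a_2Mr-N_2Z+Q\qquad\text{if $\bV$ has constant regression},\label{E3}\\
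w\cE_{-2}&=\big(1+c\vartheta+\tfrac dcw\big)\cE_{-1}+c^2M\vartheta+\ell.\label{Em2}
\end{align}
If $\bV^{-1}$ has constant regression and $\bV^{-3}$ is integrable, then
\begin{equation}\label{Em3}
w(M-M_*)\cE_{-3}=w\cE_{-2}\big(\tfrac dc(M-M_*)+cM_*+cP/x\big)+cdMr+Q.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{key} is $(M-N)Z+tgMr$ plus a quadratic polynomial in $M$ whose coefficients depend only on $t$. We compare asymptotic expansions in $t$. They exist to the required order because the stated moments are finite and $r_\bY$ is analytic at $0$ and at $M_*$.

As $t\to-\infty$,
\begin{gather*}
tg=1+\frac at+\frac{a_2}{t^2}+\cdots,\qquad N=\frac{N_1}t+\frac{N_2}{t^2}+\cdots,\qquad \Delta=tM-(\Gamma-aM)+o(1),\\
\frac Eg=\frac{\cE_1}{t}+\frac{\cE_2-a\cE_1}{t^2}+\cdots,
\end{gather*}
where we used \eqref{means} in the expansion of $\Delta$. If $\cE_1=0$, the next coefficient of $E/g$ is $\cE_3-a\cE_2$. The coefficients of $t^{-1}$ and $t^{-2}$ in \eqref{key} give \eqref{E2} and \eqref{E3}.

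As $t\to0^-$, we have $g=-c-dt-\cdots$ and $N=M_*-N_{-1}t-\cdots$, and
\begin{gather*}
\Delta=-w(M-M_*)+t\big((M-M_*)(1+c\vartheta)-wN_{-1}\big)+o(t),\\
cE/g=\cE_{-1}+t\big(\cE_{-2}-\tfrac dc\cE_{-1}\big)+\cdots.
\end{gather*}
By \eqref{E1}, the coefficient of $t$ on the right of \eqref{key} is
$$-wN_{-1}\cE_{-1}/c+(M-M_*)(\ell-cM\vartheta).$$
The terms containing $N_{-1}$ cancel, and division by $M-M_*$ gives \eqref{Em2}.

Finally, let $\bV^{-1}$ have constant regression. Then the next coefficient of $cE/g$ is $\cE_{-3}-\frac dc\cE_{-2}$, and $N_{-1}=-cM_*$. By \eqref{E1} and \eqref{Zr},
$$(M-M_*)(1+c\vartheta)=c(Z+r)=cwP/x.$$
The coefficient of $t^2$ on the right of \eqref{key} is $-dMr+Q$, because $Z$ is affine in $M$. This gives \eqref{Em3}.
\end{proof}

\subsection{From functional equations to distributions}

\begin{proposition}\label{affine}
Condition {\rm(a)} of Theorem \ref{ThMain} holds if and only if $r$ and $Z$ are affine functions of $M$. In that case $\bU\sim\cK(\beta,\alpha,\gamma)$.
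\end{proposition}

\begin{proof}
The function $r_\bY$ is positive and strictly increasing. So $r$ is affine in $M$ exactly when $\gamma r=M+\beta$ with $\beta,\gamma>0$, that is, when $\bY\sim\nu(\beta,1/\gamma)$. In this case \eqref{Zr} gives
$$\gamma Z=x(1+x)G^2-\big(\gamma x(1+x)+\beta x\big)G+\gamma(1+x).$$
Hence the relation $\gamma Z=(\alpha-1)M+\gamma-\delta$ is the same as \eqref{Kummer}, and Lemma \ref{unique} proves the equivalence.

Substituting $x=r/u-1$ and $M=uG_\bU(u)-1$ in the definition of $Z$ gives instead
$$\gamma Z=(uG_\bU+\beta-1)\big((1+u)G_\bU-1\big)-\gamma(1+u)(uG_\bU-1).$$
The same relation is then \eqref{Kummer} for $G_\bU$, with $\alpha,\beta$ interchanged and a different $\delta$.
\end{proof}

\subsection{Characterization by resolvents}
Put $f_t(v)=(t-v)^{-1}$ for $t\in\Omega\cup\{0\}$, and $f_{-\infty}(v)=v$.

\begin{theorem}\label{ThRes}
Suppose that $f_t(\bV)$ has constant regression for two different $t\in[-\infty,0]$, or for one non-real $t$. Then {\rm(a)} holds.
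\end{theorem}

\begin{proof}
Put $\tau=tg(t)$ for $t\in\Omega$, $\tau=0$ for $t=0$, and $\tau=1$ for $t=-\infty$. We claim that constant regression of $f_t(\bV)$ implies $n<\infty$ and, for all $u<0$,
\begin{equation}\label{Rt}
\big(M-(1-\tau)M_*\big)(Z+n-C_tM)+\tau M(r-\rho_t)=0,
\end{equation}
where $C_t,\rho_t$ do not depend on $u$.

For $t=0$ this is \eqref{Rm1}. For $t=-\infty$ it is \eqref{R1}, by \eqref{means}, with $C_t=a$ and $\rho_t=\rho_0$. For $t\in\Omega$ we have $L=Mg$ for all $u$. At $u=-1$ the definitions give $tL=M_*-N$, so $N=(1-\tau)M_*$. Letting $u\to-\infty$ in $uL=uMg$ gives $n=B<\infty$, by Corollary \ref{CorE}. Now \eqref{Rt} is \eqref{key} with $E=0$, $C_t=C$ and $\rho_t=\rho$.

The hypothesis provides \eqref{Rt} for two different values $\tau_1,\tau_2$. Indeed, $\tau$ is strictly monotone on $[-\infty,0]$. For non-real $t$ it is non-real, and the regression at $t$ implies the one at $\bar t$.

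Eliminate $Z+n$ between the two equations and divide by $M$. The coefficient of $r$ is then
$$\tau_1\big(M-(1-\tau_2)M_*\big)-\tau_2\big(M-(1-\tau_1)M_*\big)=(\tau_1-\tau_2)(M-M_*).$$
So $(M-M_*)r$ is a polynomial in $M$ of degree at most $2$. It vanishes at $M_*$, and hence $r$ is affine, say $\gamma r=M+\beta$.

If one of the points is $0$ or $-\infty$, then $Z$ is affine by \eqref{Rm1} or \eqref{R1}. Otherwise, note that $\gamma\rho=N+\beta$ on $\Omega$ by analytic continuation. Then \eqref{Rt} becomes $Z+n-CM+\tau M/\gamma=0$. In all cases Proposition \ref{affine} applies.
\end{proof}

\subsection{A lemma on zeros}

\begin{lemma}\label{zeros}
Let $\mu\ne\delta_0$ be a probability measure on $[0,\infty)$ with finite mean $p$. Let $A,A_0>0$ and $\theta,\kappa\ge0$, and put
$$W(x)=A\big(1+\Lambda_\mu(x)\big)+\theta\,T_{\mu,\kappa}(x)-A_0-x.$$
Here we assume $\int s^{-1}d\mu<\infty$ if $\theta>0$, and omit the second term if $\theta=0$. Suppose that $W(0^-)>0$ and
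\begin{equation}\label{ineq}
(x+A_0)^2>A(1+p)+\theta p(x+\kappa)\qquad\text{for all }x\ge0.
\end{equation}
Then $W$ has at least two zeros in $\Omega$, counting multiplicity.
\end{lemma}

\begin{proof}
By \eqref{T},
$$\Phi(x):=W(x)+x=-A_0-\theta p+\int\frac{\omega(ds)}{s-x},\qquad \omega=A(1+s)\mu+\theta(s+\kappa)\sigma.$$
So $\Phi$ maps $\C^+$ into itself. A fixed point in $\C^+$ and its conjugate would be two zeros of $W$.

Suppose there is none. By the Denjoy--Wolff theorem, $\Phi$ has a boundary fixed point $x_0$ with angular derivative at most $1$. It is finite, because $\Phi(iy)/y\to0$. Thus $\int(s-x_0)^{-2}\omega(ds)\le1$, and $\Phi(x_0)=x_0$ with $\Phi(x_0)$ given by the integral above.

Assume $x_0\ge0$. For $s\ge0$, $s\neq x_0$, we have
$$\frac{s+\kappa}{s-x_0}\le1+\frac{\sqrt{(x_0+\kappa)(s+\kappa)}}{|s-x_0|}.$$
Since $\sigma$ has mass at most $p$, the Cauchy--Schwarz inequality gives
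$$x_0+A_0\le A\int\frac{(1+s)\,d\mu}{|s-x_0|}+\theta\int\frac{\sqrt{(x_0+\kappa)(s+\kappa)}}{|s-x_0|}\,d\sigma\le\sqrt{A(1+p)+\theta p(x_0+\kappa)}.$$
This contradicts \eqref{ineq}.

Hence $x_0<0$, $W(x_0)=0$ and $W'(x_0)\le0$. Either $x_0$ is a multiple zero, or $W(0^-)>0$ yields another zero in $(x_0,0)$.
\end{proof}

When $\theta=0$, condition \eqref{ineq} follows from $2A_0>A+1+p$.

For negative powers we apply the lemma in the variable $\hat x=h/x$, which also runs over $\Omega$. Let $c<\infty$ and $\bS=\bX(\bX+h)/(\bI+\bX)$. As $t\uparrow0$ we have $\rho\downarrow\rho_*$. So \eqref{one} gives $c=\varphi(\bS^{-1})$ and $-g\le\varphi((\bS-t)^{-1})$. By partial fractions and $M_*=\Lambda_\mu(-h)$, the first relation means that
\begin{equation}\label{ch}
ch=q-M_*.
\end{equation}
The two relations together give $d\ge\varphi(\bS^{-2})$.

Define a probability measure $\hat\mu$ by $\int f\,d\hat\mu=c^{-1}\varphi(\bS^{-1}f(h\bX^{-1}))$. Write $\hat M=\Lambda_{\hat\mu}(\hat x)$, $\hat F=F_{\hat\mu}(\hat x)$, $\hat p=\int s\,d\hat\mu$ and $\hat q=\int s^{-1}d\hat\mu$. Then
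$$1+\hat M=\frac1{ch}\,\varphi\Big(\frac{x(\bI+\bX)}{\bX(x-\bX)}\Big)=\frac{q-M}{ch}.$$
With $e=ch^2$ and $\hat\kappa=h(1+M_*)$, it follows that
\begin{equation}\label{hat}
M-M_*=-ch\hat M,\qquad hP/x=\hat\kappa+\hat x-e\hat M,\qquad \hat\kappa=e\hat q.
\end{equation}
If $d<\infty$, put $\hat a=h^2d/c$. We then have
\begin{equation}\label{hatineq}
\hat p\le\hat a,\qquad e\le\hat a,\qquad \hat\kappa\ge1,\qquad e+\hat\kappa>h.
\end{equation}
These follow, in order, from $\bS\le h\bX$, from $d\ge c^2$, from $\hat\kappa=\varphi\big(h(\bI+\bX)/(\bX+h)\big)$, and from $e+\hat\kappa=h(1+q)$.

\subsection{Characterization by powers}

\begin{theorem}\label{ThPow}
If $\bV^k$ and $\bV^l$ have constant regression for one of the seven pairs in Theorem \ref{ThMain}, then {\rm(a)} holds.
\end{theorem}

\begin{proof}
The pair $(1,-1)$ is covered by Theorem \ref{ThRes}. For the others, \eqref{R1}, \eqref{Rm1} and Proposition \ref{affine} show that it suffices to prove that $r$ is affine in $M$.

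\smallskip
\emph{The pair $(1,2)$.} By \eqref{E2} and \eqref{R1}, $Kr=Q$. The polynomial $Q$ vanishes at $M_*$, so $r$ is affine.

\smallskip
\emph{The pair $(-1,-2)$.} By \eqref{Em2}, $M\vartheta=\ell$. The polynomial $\ell$ vanishes at $0$, so $\vartheta$ is constant.

\smallskip
\emph{The pair $(1,3)$.} The function $\chi=(r-\rho_0-r_\bY'(0)M)/M^2$ is analytic in $\Omega$. By \eqref{E2}, $M\cE_2=Kr+Q$. Since $\cE_2\to0$ as $u\to-\infty$, this gives
$$\cE_2=M(K\chi+\epsilon)$$
for a constant $\epsilon$. Evaluating at $u=-1$, we find $\epsilon M_*=-N_2-a_2M_*$. Hence $N_2+a_2M=\lambda K-\epsilon M$, where $\lambda=N_2/N_1>0$.

Now \eqref{E3} reads $-\Gamma\cE_2=(N_2+a_2M)r+Q=\lambda M\cE_2-\epsilon Mr+Q$. That is, $\cE_2W=\epsilon Mr+Q$, where
$$W=\Gamma+\lambda M=AM+N_1-n-1-x,\qquad A=2a+\lambda.$$
Here $Q$ vanishes at $M=0$. Dividing by $M$ and using \eqref{R1}, we get
$$K\chi W=\epsilon(1+x+r)+\ell=-\epsilon K/H+\ell.$$
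The last $\ell$ vanishes at $M_*$. So for a real constant $\epsilon_0$,
\begin{equation}\label{c13}
\chi W=\epsilon_0-\epsilon/H.
\end{equation}

We apply Lemma \ref{zeros} with $\theta=0$ and $A_0=A+1+n-N_1$. By \eqref{means}, $A\ge2p+2N_1$, so $2A_0>A+1+p$. Also $pq\ge1$, and $N_1q\ge n$ by \eqref{means} and Chebyshev's integral inequality; here $q=\infty$ is allowed. Hence $W(0^-)=Aq+N_1-n-1>0$.

Thus $W$ has two zeros. By \eqref{once}, the right-hand side of \eqref{c13} vanishes identically. So $\chi=0$.

\smallskip
\emph{The pair $(-1,2)$.} Here $Z$ is affine and $\cE_1=r+\ell$. So $\cE_1$ is analytic in $\Omega$, and it vanishes at $x=-1$. By \eqref{E2}, $\cE_1(\Gamma+aM)=Q$. Hence
$$(\cE_1/M)\,W=\ell,\qquad W=\Gamma+aM=AM+r-1-x-2n,\qquad A=2a+1/c.$$
Put $\kappa=1+n$. By \eqref{ch} and $n=\rho_*+M_*/c$ we have $q=c\kappa$. Then \eqref{Rm1} becomes $r=T_{\mu,\kappa}(x)+n+1/c$. So $W$ has the form in Lemma \ref{zeros}, with $\theta=1$ and $A_0=2a+\kappa$.

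Since $p\le a$ and $1/c\le a$, for $y=x+\kappa\ge1$ we have
$$A(1+p)+py\le3a+3a^2+ay<(y+2a)^2.$$
Also $W(0^-)\ge Aq-1/q+1/c-\kappa\ge2aq>0$. Thus $W$ has two zeros. By \eqref{once}, $\ell=0$. So $\cE_1=0$, and $r$ is affine.

\smallskip
\emph{The pair $(1,-2)$.} Put $\chi=1+c\vartheta-ac$. By \eqref{E1} and \eqref{R1}, $w\cE_{-1}=(M-M_*)\chi$. By \eqref{Zr}, $w=Kx/P$, so $\cE_{-1}=P\chi/(ax)$. Now \eqref{Em2} gives
$$\chi W=\ell,\qquad W=\frac{P}{ax}(1+c\vartheta)+\frac dc(M-M_*)+cM.$$
Since $r-\rho_*=K(1+x)/P-(x+h)$, formula \eqref{hat} gives $c\vartheta=ac(1+x)/P-\hat F/\hat x$. With $\theta=1/(ac)\le1$ we obtain
\begin{align*}
-\frac hcW&=(\hat\kappa+\hat x-e\hat M)\Big(\theta\Big(\frac{\hat F}{\hat x}-1\Big)-1\Big)+\hat a\hat M\\
&=\theta\,T_{\hat\mu,\hat\kappa}(\hat x)+\theta e(1+\hat M)+(e+\hat a)\hat M-\hat\kappa-\hat x.
\end{align*}
The second line uses $\hat M\hat F=-(1+\hat x)$ and $e=\hat\kappa/\hat q$.

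This has the form in Lemma \ref{zeros} for $\hat\mu$, with $A=\hat a+e+\theta e$ and $A_0=\hat a+e+\hat\kappa$. By \eqref{hatineq}, for $y=\hat x+\hat\kappa\ge1$,
$$A(1+\hat p)+\theta\hat py\le(\hat a+2e)(1+\hat a)+\hat ay<(y+e+\hat a)^2.$$
The value at $\hat x=0^-$ is at least $\theta(\hat\kappa-1)/\hat q+\theta\hat\kappa+\hat a\hat q>0$. Thus $W$ has two zeros, $\ell=0$ and $\chi=0$. So $\vartheta$ is constant.

\smallskip
\emph{The pair $(-1,-3)$.} The function $\chi=(\vartheta-r_\bY'(M_*))/(M-M_*)$ is analytic in $\Omega$. Since $w=0$ at $u=-1$, formula \eqref{Em2} gives
$$w\cE_{-2}=(M-M_*)(c^2M\chi+\epsilon)$$
for a constant $\epsilon$. Substitute this and $Mr=M(M-M_*)^2\chi+Q$ into \eqref{Em3}. We get
$$c^2M(M-M_*)\chi W=-\epsilon c(M-M_*)P/x+Q,\qquad W=\tfrac{2d}{c}(M-M_*)+cM_*+cP/x.$$
Setting $x=-1$ and $x=-h$ shows that $Q$ is a multiple of $M(M-M_*)$. Since $P/(xM)=H/(1+H)$, it follows that for a real constant $\epsilon_0$,
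\begin{equation}\label{cm13}
c^2\chi W=\epsilon_0-\epsilon cH/(1+H).
\end{equation}
By \eqref{hat},
$$-\frac hcW=A\hat M-(2\hat\kappa-h)-\hat x,\qquad A=2\hat a+e.$$
We apply Lemma \ref{zeros} to $\hat\mu$, with $\theta=0$ and $A_0=A+2\hat\kappa-h$. By \eqref{hatineq},
$$2A_0-A-1-\hat p\ge2e+4\hat\kappa-2h-1>0.$$
The value at $\hat x=0^-$ is $A\hat q-2\hat\kappa+h\ge\hat\kappa+h>0$. Thus $W$ has two zeros. By \eqref{once}, the right-hand side of \eqref{cm13} vanishes identically, and $\chi=0$.
\end{proof}

\begin{remark}\label{example}
Constant regression of $\bV$ alone does not imply {\rm(a)}. Let $\bX$ be a projection of trace $\frac12$, and let $\bY$ be free from $\bX$ with $\bY-2\sim\nu(1,4)$. Then $a=2$, $N_1=\frac32$ and
$$M=-\frac{(1+x)(2x-1)}{2x(x-1)},\qquad H=\frac1{2(x-1)}.$$
The $R$-transform of $\bY$ is $2+4/(1-4z)$. So for $x$ near $-1$, $r$ is the root near $6$ of $(r-2)(r-4M)=4r$, namely $r=4-2/x$. By \eqref{E1} and \eqref{Zr},
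$$\cE_1=-(1+x+r)H-\tfrac32-2M=0.$$
Since $\bU$ is invertible, $\varphi(\bV\mid\bU)=2\bI$. However, $\mu_\bY$ is not a free Poisson distribution.
\end{remark}

\section{The HV property}

\begin{proof}[Proof of Theorem \ref{ThHV}]
The law of $\bU$ is given by Proposition \ref{affine}. Put $\bU'=\bR\bY\in\mathcal F$, so that
$$\partial_\bX\bU'=-\bR\otimes\bU',\qquad \partial_\bY\bU'=\bR\otimes\bI.$$
Let $\bQ$ be a word in the letters $\bX$ and $\bU'$. Add equation \eqref{SDX} for $\bQ$ to equation \eqref{SDY} for $\bX\bQ\bR$. The terms containing $\beta$ cancel. Each factorization $\bQ=\bQ_1\bU'\bQ_2$ contributes
$$-\varphi(\bX\bQ_1\bR)\varphi(\bU'\bQ_2)+\varphi(\bX\bQ_1\bR)\varphi(\bQ_2\bU')=0.$$
Conjugation by $(\bI+\bX)^{1/2}$ fixes $\bX$ and takes $\bU'$ to $\bU$. So for words $\bQ$ in $\bX$ and $\bU$,
\begin{equation}\label{SDU}
\gamma\varphi\big(\bX\bQ(\bI+\bU)\big)=\alpha\varphi(\bQ)+\sum_{\bQ=\bQ_1\bX\bQ_2}\varphi(\bX\bQ_1)\varphi(\bQ_2).
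\end{equation}
By polynomial approximation, this remains true when the factors between the letters $\bX$ are arbitrary continuous functions of $\bU$.

Let $\bP$ be a word in $\bU$ and $\bV$, and take $\bQ=(\bI+\bU)^{1/2}\bP(\bI+\bU)^{-1/2}$ in \eqref{SDU}. The letters $\bX$ of $\bQ$ correspond to the letters $\bV$ of $\bP$, and we obtain
\begin{equation}\label{SDV}
\gamma\varphi(\bV\bP)=\alpha\varphi(\bP)+\sum_{\bP=\bP_1\bV\bP_2}\varphi(\bV\bP_1)\varphi(\bP_2).
\end{equation}
Every word on the right has fewer letters $\bV$ than $\bV\bP$. By traciality and induction, \eqref{SDV} determines all joint moments of $\bU$ and $\bV$ from the moments of $\bU$.

By \eqref{SDX} with $\beta=0$, a variable with law $\nu(\alpha,1/\gamma)$ that is free from $\bU$ satisfies the same recursion. Hence $\bV$ has this law and is free from $\bU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Theorem \ref{ThHV} gives (a)$\Rightarrow$(b). Under (b), every integrable function of $\bV$ has constant regression. This gives (c), (d) and the ``if'' part of the last assertion. By Theorem \ref{ThRes}, each of (c) and (d) implies (a). Theorem \ref{ThPow} gives the ``only if'' part.
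\end{proof}

\end{document}
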